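\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbf R}
\newcommand{\E}{\boldsymbol E}
\newcommand{\Prob}{\boldsymbol P}
\newcommand{\App}{\bar X^{(n)}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\w}{\mathsf w}
\newcommand{\A}{\mathbb A}
\newcommand{\eps}{\epsilon}

\title{Error analysis for the Crank--Nicolson scheme\\ down to the critical Hurst parameter $1/6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Crank--Nicolson scheme for stochastic differential equations with drift driven by a scalar fractional Brownian motion. For every Hurst parameter $1/6<H\le1/2$ we determine the asymptotic error distribution, with convergence of all moments, in any state dimension and without ellipticity. This extends results of Aida--Naganuma ($H>1/3$) and Ueda ($H>1/4$), and the range is optimal: in dimension one, apart from two trivial cases, the scheme converges to the solution if and only if $H>1/6$. This answers a question of Nourdin. For $H=1/6$ we prove that the scheme converges in law to the solution of a different equation, which contains an independent Brownian motion.
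\end{abstract}

\section{Introduction}

Let $B$ be a real-valued fractional Brownian motion (fBm) with Hurst parameter $0<H\le 1/2$, and let $X$ solve the stochastic differential equation (SDE)
\begin{align}\label{sde}
X_t=\xi+\int_0^tb(X_s)\,ds+\int_0^t\sigma(X_s)\,d^\circ B_s,\qquad t\in[0,1],\quad \xi\in\R^d,
\end{align}
in the sense of Doss and Sussmann \cite{Doss,Suss}. We ask for which $H$ the Crank--Nicolson scheme with step $1/n$ converges to $X$, and what the limit of the normalized error is.

We first review the case $d=1$. When $b=0$ and $\sigma^2$ is a quadratic polynomial, Neuenkirch--Nourdin \cite{NN} found the error distribution for $1/6<H<1/2$. Nourdin \cite{Nou} showed that $1/6$ is the threshold of convergence for these special coefficients, and left the threshold for general $\sigma$ as an open question. Naganuma \cite{Nag} obtained the error distribution for $b=0$, elliptic $\sigma$ and $1/3<H<1/2$. Aida--Naganuma \cite{AN} allowed a drift, assuming $\inf\sigma>0$ and $1/3<H\le1/2$. The widest range known to us is $H>1/4$, due to Ueda \cite{Ueda}, who lists both the convergence and the error distribution for $1/6<H\le1/4$ as unsolved. For $H>1/2$ see Hu--Liu--Nualart \cite{HLN}. For multidimensional noise, where the rate is different, see \cite{HLN,AN2}.

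In this paper we settle the remaining range and show how the scheme fails for $H\le1/6$. Instead of perturbing the driving path as in \cite{AN}, we apply the Doss--Sussmann transformation to the scheme and expand each step around the midpoint of the increment of $B$. Because the scheme is reversible, the leading terms of the expansion are odd in the increment. We sum these terms with the space variable frozen, as in nonlinear Young integration \cite{CG}. The resulting random vector fields are explicit functions of $B$, and a single Gaussian estimate controls all moments of their sums and iterated sums for every $H\le1/2$. The transformed scheme is then a difference equation of Young type if $H>1/6$, and of second-order rough type if $H\le1/6$. No Malliavin derivative of the scheme is needed.

Section~\ref{s:main} contains the statements. Section~\ref{s:flow} gives the one-step expansion and some facts on flows, and Section~\ref{s:var} states the results on variation functionals, which are proved in Appendix~\ref{s:app}. We treat $H>1/6$ in Section~\ref{s:super} and $H\le1/6$ in Section~\ref{s:sub}.

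We use the following notation. We set $t_k=k/n$, $t_{ij}=t_j-t_i$, $\Delta B_k=B_{t_k}-B_{t_{k-1}}$ and $\bar B_k=(B_{t_{k-1}}+B_{t_k})/2$. A prime denotes the derivative in $x\in\R^d$. The class $\mathcal E$ consists of the smooth functions $g(x,y)$ on $\R^d\times\R$ such that $g$ and each of its derivatives have a bound of the form $Ce^{C|y|}$. Constants $C$ do not depend on $n$ or on grid indices.

\section{Main results}\label{s:main}

Throughout, $b,\sigma:\R^d\to\R^d$ are smooth and bounded, with bounded derivatives of all orders. Let $\phi$ be the flow of $\sigma$, so that $\partial_y\phi=\sigma(\phi)$ and $\phi(x,0)=x$. For a vector field $v$ put $v^*(x,y)=\phi'(x,y)^{-1}v(\phi(x,y))$. The solution of \eqref{sde} is
\begin{align}\label{ds}
X_t=\phi(a_t,B_t),\qquad a_t=\xi+\int_0^tb^*(a_s,B_s)\,ds.
\end{align}
This formula defines $X(\xi,g)$ for every continuous path $g$ with $g_0=0$. It is continuous in $g$ for the uniform norm, and gives the classical solution when $g$ is Lipschitz. We write $K_t=\partial a_t/\partial\xi$ and $J_t=\partial X_t/\partial\xi=\phi'(a_t,B_t)K_t$.

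Fix $r_0\in(0,1]$ with $r_0(\|b'\|_\infty+\|\sigma'\|_\infty)\le1$. For $|u|,|\tau|\le r_0$, the contraction principle gives a unique solution $z=\Psi(x,u,\tau)$ of
\[
z=x+\tfrac12\{b(x)+b(z)\}\tau+\tfrac12\{\sigma(x)+\sigma(z)\}u.
\]

\begin{definition}[The Crank--Nicolson scheme]
Let $n\ge1/r_0$ and $\Omega_n=\{\sup_{|t-s|\le1/n}|B_t-B_s|\le r_0\}$. On $\Omega_n$ we set $\App_0=\xi$ and
\[
\App_t=\Psi(\App_{t_{k-1}},B_t-B_{t_{k-1}},t-t_{k-1}),\qquad t_{k-1}<t\le t_k.
\]
Outside $\Omega_n$ we set $\App\equiv\xi$.
\end{definition}

The H\"older norms of $B$ of order less than $H$ have all moments, so $\Prob(\Omega_n^c)=O(n^{-p})$ for every $p$. We put
\[
f=\tfrac1{12}(\sigma'\sigma)'\sigma,\qquad \w=b'\sigma-\sigma'b,\qquad \psi=\tfrac14(\sigma'b)'\sigma,\qquad
\kappa=\Big(6\sum_{l\in\mathbf Z}\rho(l)^3\Big)^{1/2}>0,
\]
where $\rho(l)=\frac12(|l+1|^{2H}+|l-1|^{2H}-2|l|^{2H})$. Below, $W$ and $\tilde W$ are standard Brownian motions such that $B,W,\tilde W$ are independent. Weak convergence of processes refers to the uniform norm on $[0,1]$.

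\begin{theorem}[Error distribution]\label{t:error}
Let $1/6<H\le1/2$. Then $(B,n^{3H-1/2}(\App-X))$ converges weakly to $(B,JV)$, where
\[
V_t=\kappa\int_0^tJ_s^{-1}f(X_s)\,dW_s\qquad\text{if }H<1/2,
\]
and, if $H=1/2$,
\[
V_t=\int_0^tJ_s^{-1}\Big\{\sqrt6f(X_s)\,dW_s+3f(X_s)\circ dB_s+\frac{\w(X_s)}{\sqrt{12}}\,d\tilde W_s+\psi(X_s)\,ds\Big\}.
\]
Moreover, $n^{p(3H-1/2)}\E\|\App-X\|_\infty^p\to\E\|JV\|_\infty^p<\infty$ for every $p\ge1$.
\end{theorem}

\begin{theorem}[Critical and subcritical limits]\label{t:crit}\leavevmode
\begin{enumerate}
\item Let $H=1/6$. Then $(B,\App)$ converges weakly to $(B,Y)$, where $Y=\phi(\hat a,B)$ and $\hat a$ solves the It\^o equation
\begin{align}\label{hata}
d\hat a_t=\Big\{b^*+\frac{\kappa^2}2(f^*)'f^*\Big\}(\hat a_t,B_t)\,dt+\kappa f^*(\hat a_t,B_t)\,dW_t,\qquad\hat a_0=\xi.
\end{align}
\item Let $H<1/6$. Then $(\App_{tn^{6H-1}})_{0\le t\le1}$ converges weakly to the solution of the Stratonovich equation $dY=\kappa f(Y)\circ dW$, $Y_0=\xi$.
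\end{enumerate}
\end{theorem}

\begin{theorem}[Threshold]\label{t:thr}
Let $0<t\le1$.
\begin{enumerate}
\item If $H\le1/6$ and $\Prob(f(X_t)\ne0)>0$, then no subsequence of $\App_t$ converges to $X_t$ in probability.
\item Let $d=1$. Assume that $\sigma$ is not constant and that $X_t$ is not almost surely constant. Then $\App_t\to X_t$ in probability if and only if $H>1/6$.
\end{enumerate}
\end{theorem}

Some remarks are in order.
\begin{enumerate}
\item If $d=1$ and $\inf\sigma>0$, define $U$ by $dV=J^{-1}\sigma(X)\,dU$, $U_0=0$. Since $d(J^{-1}\sigma(X))=-J^{-1}\w(X)\,dt$, we have $JV=\sigma(X)U+J\int_0^\cdot J_s^{-1}\w(X_s)U_s\,ds$. Thus Theorem~\ref{t:error} contains the Crank--Nicolson theorem of \cite{AN}.
\item Under the assumptions of Theorem~\ref{t:thr}~(2), $V_t$ is not almost surely zero, by Lemma~\ref{l:supp}. Hence $n^{1/2-3H}$ is then the exact rate in every $L^p$ for $1/6<H\le 1/2$.
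\item Neither assumption of Theorem~\ref{t:thr}~(2) can be dropped: the scheme converges for all $H$ if $\sigma$ is constant, or if $b(\xi)=\sigma(\xi)=0$.
\item Given $B$, equation \eqref{hata} has bounded Lipschitz coefficients. It is the Doss--Sussmann form of
\[
dY=b(Y)\,dt+\sigma(Y)\,d^\circ B+\kappa f(Y)\circ dW.
\]
So Theorem~\ref{t:crit}~(1) is the counterpart for equations of the change of variable formula of Nourdin--R\'eveillac--Swanson \cite{NRS}.
\end{enumerate}

\section{Flows and their discrete approximations}\label{s:flow}

\subsection{The one-step expansion}

By Gronwall's inequality, $\phi(x,y)-x$ belongs to $\mathcal E$, and so does $v^*$ if $v$ and its derivatives are bounded. Differentiation gives $\partial_yv^*=(v'\sigma-\sigma'v)^*$. In particular $\partial_yb^*=\w^*$. For $|u|,|\tau|\le r_0$ define
\[
T(x,y,u,\tau)=\phi\big(\Psi(\phi(x,y-\tfrac u2),u,\tau),-y-\tfrac u2\big),
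\]
and put $T=x$ for $|u|>r_0$. Let
\[
T_k=T(\cdot,\bar B_k,\Delta B_k,1/n),\qquad \bar a_0=\xi,\qquad \bar a_k=T_k(\bar a_{k-1}).
\]
Then $\bar a_k$ depends only on $B|_{[0,t_k]}$, and $\App_{t_k}=\phi(\bar a_k,B_{t_k})$ on $\Omega_n$.

\begin{lemma}\label{l:exp}
There is $g_5\in\mathcal E$ such that, with all coefficients evaluated at $(x,y)$,
\[
T=x+b^*\tau+f^*u^3+g_5u^5+\tfrac12(f^*)'f^*u^6+(\psi^*+\tfrac18\partial_y^2b^*)u^2\tau+\tfrac12(b^*)'b^*\tau^2+\mathcal R .
\]
Here $\mathcal R$ and each of its $x$-derivatives are bounded by $Ce^{C|y|}(|u|^7+|u|^3|\tau|+|u|\tau^2+|\tau|^3)$.
\end{lemma}

\begin{proof}
The case $|u|>r_0$ is trivial. For $|u|\le r_0$, each derivative of $T-x$ is bounded by $Ce^{C|y|}$, so we only have to identify Taylor coefficients in $(u,\tau)$.

Let $F=u\sigma+\tau b$, and let $c$ solve $\dot c=F(c)$ with $c(0)=\phi(x,y-u/2)$. Write $O_4=O((|u|+|\tau|)^4)$. The error formula of the trapezoidal rule gives $\Psi(c(0),u,\tau)=c(1)+\frac1{12}[(F'F)'F](c(0))+O_4$. The path $z(s)=\phi(c(s),-y-u(s-\frac12))$ solves $\dot z=\tau b^*(z,y+u(s-\frac12))$ with $z(0)=x$. Hence
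\begin{align*}
T&=z(1)+\tfrac1{12}[(F'F)'F]^*+O_4,\\
z(1)&=x+b^*\tau+\tfrac1{24}\partial_y^2b^*u^2\tau+\tfrac12(b^*)'b^*\tau^2+O(|u|^3|\tau|+|u|\tau^2+|\tau|^3).
\end{align*}
In $(F'F)'F$, the coefficient of $u^3$ is $12f$, and that of $u^2\tau$ is
\[
(\sigma'\sigma)'b+(\sigma'b+b'\sigma)'\sigma=12\psi+\w'\sigma-\sigma'\w.
\]
As $(\w'\sigma-\sigma'\w)^*=\partial_y^2b^*$, this identifies all coefficients except those of $u^4,u^5,u^6$. Call these $g_4,g_5,g_6$.

The identity $\Psi(\Psi(x,u,0),-u,0)=x$ implies $T(T(x,y,u,0),y,-u,0)=x$. The left-hand side equals $x+2g_4u^4+\{2g_6-(f^*)'f^*\}u^6+O(|u|^7)$. Thus $g_4=0$ and $g_6=\frac12(f^*)'f^*$.
\end{proof}

The vanishing of $g_4$ corresponds to the identity $f_4=\sigma f_3'/2$ used in \cite{NN,Nag,AN}.

\subsection{Two properties of the solution}

Write $B(I)$ for the increment of $B$ over $I=[s,t]$. Up to an additive constant, $r\mapsto\E[B(I)B_r]$ equals $\frac12(|r-s|^{2H}-|r-t|^{2H})$. This function has total variation at most $2|I|^{2H}$, because $H\le1/2$. Therefore, for non-overlapping intervals $I_l$,
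\begin{align}\label{cov}
\sum_l|\E[B(I)B(I_l)]|\le2|I|^{2H}.
\end{align}
The next proof is a scalar version of the argument of Cass--Litterer--Lyons \cite{CLL}.

\begin{lemma}\label{l:jac}
The uniform norms of $J$, $J^{-1}$, $K$ and $K^{-1}$ have moments of all orders.
\end{lemma}

\begin{proof}
It suffices to treat $J^{\pm1}$. Let $s_0=0$ and $s_{i+1}=\inf\{t>s_i:|B_t-B_{s_i}|=1\}$, and let $\mathcal N=\max\{i:s_i\le1\}$. The flow property $X_{s+t}(\xi,g)=X_t(X_s(\xi,g),g_{s+\cdot}-g_s)$ extends by continuity from Lipschitz to continuous $g$. With the chain rule it gives $\|J^{\pm1}\|_\infty\le C^{\mathcal N+1}$.

Consider the Gaussian variables $\sum_{i=1}^m\pm B(I_i)$, indexed by signs and non-overlapping intervals $I_i\subset[0,1]$. Their variances are at most $2m^{1-2H}$ by \eqref{cov}. Their supremum has mean at most $Cm^{1-H/2}$, by $H/2$-H\"older continuity, and it is at least $m$ on $\{\mathcal N\ge m\}$. The Borell--TIS inequality gives $\Prob(\mathcal N\ge m)\le\exp(-m^{1+2H}/16)$ for large $m$.
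\end{proof}

\begin{lemma}\label{l:supp}
Under the assumptions of Theorem~\ref{t:thr}~(2), $\Prob(f(X_t)\neq0)>0$.
\end{lemma}

\begin{proof}
Suppose not. The law of $B$ has full support, so $f(X_t(\xi,g))=0$ for all continuous $g$ with $g_0=0$. There is $s<t$ such that $x=X_s(\xi,0)$ satisfies $\sigma(x)\ne0$, since otherwise $X_t(\xi,g)=X_t(\xi,0)$ for all $g$. Take $\dot g=0$ on $[0,s]$, $\dot g=-b(x)/\sigma(x)$ on $[s,t-\delta]$, and $\dot g=y/\delta$ on $[t-\delta,t]$. Then $X_t(\xi,g)\to\phi(x,y)$ as $\delta\to0$. Hence $\partial_y^3\phi(x,y)=12f(\phi(x,y))=0$ for all $y$. So $y\mapsto\sigma(\phi(x,y))$ is affine and bounded, and thus equals the nonzero constant $\sigma(x)$. It follows that $\phi(x,\R)=\R$ and that $\sigma$ is constant, a contradiction.
\end{proof}

\subsection{Discrete estimates}\label{s:disc}

In this subsection the indices range over an interval of integers of length at most $\nu$, and $s_{ij}=(j-i)/\nu$. We recall two standard tools; see \cite{LT} for related uses of discrete sewing.

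The \emph{discrete sewing lemma} states that if $\theta>1$ and $|\Xi_{ik}-\Xi_{ij}-\Xi_{jk}|\le Ms_{ik}^\theta$ for $i<j<k$, then
\[
\Big|\sum_{i<k\le j}\Xi_{k-1,k}-\Xi_{ij}\Big|\le C_\theta Ms_{ij}^\theta.
\]

\emph{Kolmogorov's argument} starts from bounds $\|\Xi_{ij}\|_{L^p}\le C_ps_{ij}^\theta$ for all $p$. For $0<\theta'<\theta$, summing $p$-th moments shows that the maximum of $|\Xi_{ij}|/s_{ij}^{\theta'}$ over dyadic blocks is bounded in every $L^p$, uniformly in $\nu$. Every interval is a union of dyadic blocks with at most two of each length. So the bound extends to all $i<j$ if $\Xi$ is additive. It extends in the same way to a pair satisfying \eqref{chen} below, with exponents $\theta'$ and $2\theta'$.

Now let $D_k$ be smooth vector fields, and set
\[
\Phi_{ij}=(\id+D_j)\circ\dots\circ(\id+D_{i+1}),\qquad A_{ij}=\sum_{i<k\le j}D_k,\qquad \A_{ij}=\sum_{i<k<l\le j}D_l'D_k .
\]
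Then
\begin{align}\label{chen}
A_{ik}=A_{ij}+A_{jk},\qquad \A_{ik}=\A_{ij}+\A_{jk}+A_{jk}'A_{ij}.
\end{align}
The following lemma is a discrete form of the estimates of Davie \cite{Davie} and Bailleul \cite{Bail}.

\begin{lemma}\label{l:davie}
Let $\alpha=2/5$. If $\|A_{ij}\|_{C^3}\le Ms_{ij}^\alpha$ and $\|\A_{ij}\|_{C^2}\le Ms_{ij}^{2\alpha}$ for all $i<j$, then
\[
\|\Phi_{ij}'\|_\infty\le C_M,\qquad\|\Phi_{ij}-\id-A_{ij}-\A_{ij}\|_\infty\le C_Ms_{ij}^{3\alpha},
\]
where $C_M$ depends only on $M$ and $d$.
\end{lemma}

\begin{proof}
Here $C$ may depend on $M$. Put $\mu_{ij}=\id+A_{ij}+\A_{ij}$. Taylor's formula and \eqref{chen} give $\|\mu_{jk}\circ\mu_{ij}-\mu_{ik}\|_{C^1}\le Cs_{ik}^{3\alpha}$. We show by induction on $k-i$ that
\[
\|\Phi_{ik}-\mu_{ik}\|_{C^1}\le Ls_{ik}^{3\alpha}\qquad\text{whenever }s_{ik}\le h,
\]
for suitable $L$ and $h$ with $Lh^{2\alpha}\le1$. For $k-i=1$ the difference vanishes. Otherwise choose $j$ with $s_{ij},s_{jk}\le\frac23s_{ik}$, and write
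\[
\Phi_{ik}-\mu_{ik}=(\Phi_{jk}-\mu_{jk})\circ\Phi_{ij}+(\mu_{jk}\circ\Phi_{ij}-\mu_{jk}\circ\mu_{ij})+(\mu_{jk}\circ\mu_{ij}-\mu_{ik}).
\]
The norms of $\Phi_{ij}'$, $\mu_{ij}'$ and $\mu_{jk}'$ are at most $1+Ch^\alpha$, and $\|\mu_{jk}''\|_\infty\le Ch^\alpha$. Hence
\[
\|\Phi_{ik}-\mu_{ik}\|_{C^1}\le\{(1+Ch^\alpha)(2/3)^{3\alpha-1}L+C\}s_{ik}^{3\alpha}.
\]
Taking $L$ large and then $h$ small closes the induction.

An interval with $s_{ij}>h$ splits into a bounded number of pieces, each of which is a single step or has length at most $h\nu$. Composition then bounds $\Phi_{ij}'$ and $\Phi_{ij}-\id$, which is all that is needed in that case.
\end{proof}

\section{Estimates and convergence of variation functionals}\label{s:var}

Set
\[
Z_k=n^H\Delta B_k,\qquad\tilde Z_k=n^{3H}\int_{t_{k-1}}^{t_k}(\bar B_k-B_s)\,ds,\qquad\delta_n=n^{-H(1-2H)}.
\]
The letters $Q,Q^1,Q^2,\dots$ stand for any of the sequences $(Z_k^3)$, $(Z_k^5)$, $(\tilde Z_k)$. The results of this section hold for $0<H\le1/2$. The first is the key estimate. Because the absolute value is inside the sum, it also applies to iterated sums.

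\begin{proposition}\label{p:mom}
Let $I\subset\{1,\dots,n\}$ consist of $N$ consecutive integers, and let $l_1,\dots,l_m\in\{0,\dots,n\}$. For $\mathbf k\in I^p$ let
\[
F_{\mathbf k}=\varphi_{\mathbf k}(\bar B_{k_1},\dots,\bar B_{k_p},B_{t_{l_1}},\dots,B_{t_{l_m}}),
\]
where the smooth function $\varphi_{\mathbf k}$ and its derivatives up to order $5p$ are bounded by $Me^{M|\cdot|}$. Then
\[
\sum_{\mathbf k\in I^p}\big|\E[F_{\mathbf k}Q^1_{k_1}\cdots Q^p_{k_p}]\big|\le N^{p/2}\Big(C\max_{\mathbf k}\E|F_{\mathbf k}|+C'\delta_n\Big),
\]
with $C=C(p,H)$ and $C'=C'(p,H,m,M)$.
\end{proposition}

For a function $h$ on $\R^d$, let $|h|_*=\max_{|\gamma|\le3}\sup_x|\partial^\gamma h(x)|/(1+|x|)$.

\begin{proposition}\label{p:field}
Let $g,\tilde g\in\mathcal E$, let $p>d$ be even, and let $N=j-i$. Then
\[
\Big\|\,\Big|\sum_{i<k\le j}g(\cdot,\bar B_k)Q_k\Big|_*\Big\|_{L^p}\le CN^{1/2},\qquad
\Big\|\,\Big|\sum_{i<k<l\le j}g(\cdot,\bar B_l)\tilde g(\cdot,\bar B_k)Q^1_lQ^2_k\Big|_*\Big\|_{L^p}\le CN.
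\]
If $g(\cdot,B_{t_i})$, respectively $(g\tilde g)(\cdot,B_{t_i})$, is subtracted from the weights, then the bounds hold with the additional factor $t_{ij}^H+\delta_n^{1/p}$.
\end{proposition}

We need two time scales: either $\nu=n$ and $\hat B=B$, or $H<1/6$, $\nu=n^{6H}$ and $\hat B=0$. In both cases $B_{\cdot\,\nu/n}\to\hat B$. For $g\in\mathcal E$ and $0\le t\le 1$ define the random field
\[
U^{(n)}_t(g,Q)=\nu^{-1/2}\sum_{k\le\nu t}g(\cdot,\bar B_k)Q_k.
\]

\begin{proposition}\label{p:clt}
The following limits hold in law for the topology of locally uniform convergence in $x$, jointly with $B_{\cdot\,\nu/n}$ and jointly for finitely many $g$ and $t$. If $H<1/2$, then
\[
U^{(n)}_t(g,Z^3)\to\kappa\int_0^tg(\cdot,\hat B_s)\,dW_s,\qquad U^{(n)}_t(g,\tilde Z)\to0.
\]
If $H=1/2$, then
\[
U^{(n)}_t(g,Z^3)\to\sqrt6\int_0^tg(\cdot,B_s)\,dW_s+3\int_0^tg(\cdot,B_s)\circ dB_s,\qquad
U^{(n)}_t(g,\tilde Z)\to\frac1{\sqrt{12}}\int_0^tg(\cdot,B_s)\,d\tilde W_s.
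\]
\end{proposition}

For fixed $x$ and $\nu=n$, limits of this kind are known \cite{NNT,NRS,Nag,NZ,AN}. We derive the form we need from Proposition~\ref{p:mom}.

We also use a law of large numbers. Let $(Y_k)$ be an integrable, stationary, ergodic sequence whose law does not depend on $n$. If $Y_k\ge0$, the measures $\nu^{-1}\sum_{k\le\nu}Y_k\delta_{k/\nu}$ converge weakly in probability to $\E[Y_1]\,ds$. Splitting $Y_k$ into its positive and negative parts, we get
\begin{align}\label{lln}
\nu^{-1}\sum_{k\le\nu t}h^{(n)}_kY_k\to\E[Y_1]\int_0^th_s\,ds\quad\text{in probability}
\end{align}
whenever $h$ is a continuous process and $\max_k|h^{(n)}_k-h_{k/\nu}|\to0$ in probability. The weights may take values in a separable Banach space.

\section{The error distribution for $H>1/6$}\label{s:super}

In this section $1/6<H\le1/2$. We put
\[
\eps=n^{1/2-3H},\qquad\eta=(3H-\tfrac12)/28,\qquad\lambda=H-\eta,
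\]
so that $n^{7\eta}=\eps^{-1/4}$ and $n^{-1}\le\eps$. The symbol $\Lambda$ denotes random variables which do not depend on grid indices and are bounded in every $L^p$, uniformly in $n$. By Lemma~\ref{l:jac}, the $C^1$ norms of $a$, $K$ and $K^{-1}$ are of this kind.

\subsection{Proof of Theorem~\ref{t:error}}

With coefficients evaluated at $(x,\bar B_k)$, define
\begin{align*}
P_k(x)&=n^{-1/2}\{f^*Z_k^3+n^{-2H}g_5Z_k^5+\w^*\tilde Z_k\},\\
q_k(x)&=\eps^{-1}\Big\{(\psi^*+\tfrac18\partial_y^2b^*)\frac{(\Delta B_k)^2}n-\tfrac12\partial_y^2b^*\int_{t_{k-1}}^{t_k}(B_s-\bar B_k)^2\,ds\Big\}.
\end{align*}
Let $V^{(n)}$ be the piecewise linear process with $V^{(n)}_{t_j}=\sum_{k\le j}K_{t_k}^{-1}(P_k+q_k)(a_{t_{k-1}})$. The theorem rests on two lemmas, proved in the next subsection.

\begin{lemma}\label{l:mainterm}
We have $|V^{(n)}_t-V^{(n)}_s|\le\Lambda|t-s|^{1/2-\eta}$, and $(B,V^{(n)})$ converges weakly to $(B,V)$.
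\end{lemma}

\begin{lemma}\label{l:rem}
For every $p\geq1$, the $L^p$ norm of $\|\eps^{-1}(\App-X)-JV^{(n)}\|_\infty$ is $O(\eps^{1/4})$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:error}]
Since $J$ is a continuous function of $B$, the two lemmas give the weak convergence. They also show that $\eps^{-1}\|\App-X\|_\infty$ is bounded in every $L^p$. Hence its moments converge.
\end{proof}

\subsection{Proof of the key lemmas}

Put $P_{ij}=\sum_{i<k\le j}P_k$. Proposition~\ref{p:field} and Kolmogorov's argument give
\begin{align}\label{Pij}
|P_{ij}|_*\le\Lambda t_{ij}^{1/2-\eta}\le\Lambda n^{2\eta}t_{ij}^{1/2+\eta}.
\end{align}
Directly from the definition,
\begin{align}\label{qk}
\big\|\,\|q_k\|_\infty\big\|_{L^p}\le Cn^{H-3/2},\qquad\|q_k'\|_\infty\le\Lambda n^{2\eta-1}.
\end{align}

\begin{proof}[Proof of Lemma~\ref{l:mainterm}]
By \eqref{Pij}, the sewing lemma applies to $\Xi_{ij}=K_{t_{i+1}}^{-1}P_{ij}(a_{t_i})$ and yields
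\begin{align}\label{sew}
\Big|\sum_{i<k\le j}K_{t_k}^{-1}P_k(a_{t_{k-1}})-K_{t_{i+1}}^{-1}P_{ij}(a_{t_i})\Big|\le\Lambda t_{ij}^{3/2-\eta}.
\end{align}
By \eqref{qk} and Kolmogorov's argument, $\sum_{i<k\le j}\|q_k\|_\infty\le\Lambda t_{ij}^{1/2}$. This proves the H\"older bound, and hence tightness.

Fix a rational $t$ and an integer $m$ such that $mt$ is an integer, and put $k_i=\lfloor ni/m\rfloor$. By \eqref{sew}, the contribution of the $P_k$ to $V_t^{(n)}$ equals
\[
\sum_{i<mt}K_{i/m}^{-1}P_{k_ik_{i+1}}(a_{i/m})+O(\Lambda m^{\eta-1/2})+o(1)\qquad(n\to\infty).
\]
Since $a$ and $K$ are continuous functions of $B$, Proposition~\ref{p:clt} gives the limit in law of this sum, jointly with $B$. The term containing $g_5$ disappears because of the factor $n^{-2H}$. For $H<1/2$ the limit is
\[
\kappa\sum_{i<mt}\int_{i/m}^{(i+1)/m}K_{i/m}^{-1}f^*(a_{i/m},B_s)\,dW_s.
\]
As $m\to\infty$ this tends to $V_t$, because $K_s^{-1}v^*(a_s,B_s)=J_s^{-1}v(X_s)$. For $H=1/2$, the processes $a$ and $K$ are adapted and $C^1$, so the same argument gives the three stochastic integrals in $V_t$.

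By \eqref{qk}, the contribution of the $q_k$ tends to zero if $H<1/2$. If $H=1/2$, the variables $n^2\int_{t_{k-1}}^{t_k}(B_s-\bar B_k)^2ds$ are i.i.d.\ with mean $1/4$. By \eqref{lln}, the two terms with $\partial_y^2b^*$ cancel in the limit, and $\int_0^tJ_s^{-1}\psi(X_s)\,ds$ remains. The argument applies jointly to finitely many rational $t$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:rem}]
We first work on $\mathcal G_n=\Omega_n\cap\{\Lambda_0\le n^\eta\}$. Here $\Lambda_0$ is a variable of type $\Lambda$ which dominates $\sup_{x,t}|(b^*)'(x,B_t)|$ and the finitely many variables $\Lambda$ appearing in Steps 1 and 2. Note that $\Prob(\mathcal G_n^c)=O(n^{-p})$ for all $p$.

\emph{Step 1: the error recursion.} Let $S_k$ be the flow of $\dot x=b^*(x,B_t)$ from $t_{k-1}$ to $t_k$. Then $S_k'(a_{t_{k-1}})=K_{t_k}K_{t_{k-1}}^{-1}$, $\|S_k''\|_\infty\le\Lambda/n$, and
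\[
S_k(x)=x+\int_{t_{k-1}}^{t_k}b^*(x,B_s)\,ds+\frac1{2n^2}[(b^*)'b^*](x,\bar B_k)+O(\Lambda n^{-2-\lambda}).
\]
Expand $b^*(x,B_s)$ to second order around $\bar B_k$ and compare with Lemma~\ref{l:exp}. This gives
\[
T_k-S_k=\eps(P_k+q_k)+r_k,\qquad\|r_k\|_\infty\le\Lambda(n^{-6\lambda}+n^{-1-3\lambda})\le\Lambda n^{6\eta-1}\eps^{3/2}.
\]
Put $e_k=\bar a_k-a_{t_k}$ and $z_k=K_{t_k}^{-1}e_k$. Then $z_0=0$ and
\begin{align}\label{rec}
z_k-z_{k-1}=\eps K_{t_k}^{-1}(P_k+q_k)(\bar a_{k-1})+O\big(\Lambda n^{-1}\{n^{6\eta}\eps^{3/2}+|e_{k-1}|^2\}\big).
\end{align}

\emph{Step 2: induction.} Let $\theta=1/2+\eta$. We prove by induction on $l$ that
\begin{align}\label{ind}
|z_j-z_i|\le\eps^{3/4}t_{ij}^\theta\qquad(0\le i<j\le l).
\end{align}
Assume this for $l-1$. Then $|e_j|\le\Lambda\eps^{3/4}$ and $|e_j-e_i|\le\Lambda\eps^{3/4}t_{ij}^\theta$ for $i\le j<l$. For $i<j\le l$ set
\[
\Xi_{ij}=K_{t_{i+1}}^{-1}\{P_{ij}(\bar a_i)-P_{ij}(a_{t_i})\}=K_{t_{i+1}}^{-1}\int_0^1P_{ij}'(a_{t_i}+ve_i)e_i\,dv.
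\]
For $i<j<k\le l$, the quantity $\Xi_{ik}-\Xi_{ij}-\Xi_{jk}$ involves the error only through $e_i$ and $e_j$. So \eqref{Pij} gives
\[
|\Xi_{ij}|\le\Lambda n^{2\eta}\eps^{3/4}t_{ij}^\theta,\qquad|\Xi_{ik}-\Xi_{ij}-\Xi_{jk}|\le\Lambda n^{2\eta}\eps^{3/4}t_{ik}^{2\theta}.
\]
Since $2\theta>1$, the sewing lemma yields $|\sum_{i<k\le j}\Xi_{k-1,k}|\le\Lambda n^{2\eta}\eps^{3/4}t_{ij}^\theta$. Summing \eqref{rec} and using \eqref{qk}, we obtain
\begin{align}\label{lin}
|z_j-z_i-\eps(V^{(n)}_{t_j}-V^{(n)}_{t_i})|\le\Lambda n^{6\eta}\eps^{3/2}t_{ij}^\theta\qquad(i<j\le l).
\end{align}
With Lemma~\ref{l:mainterm}, this gives $|z_j-z_i|\le\Lambda n^{6\eta}\eps\,t_{ij}^\theta$. None of the variables $\Lambda$ depends on $l$, and $\Lambda n^{6\eta}\le\eps^{-1/4}$ on $\mathcal G_n$. Hence \eqref{ind} holds for $l$, and the induction is complete. Now \eqref{lin} shows that $\max_k|z_k-\eps V^{(n)}_{t_k}|\le\eps^{5/4}$.

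\emph{Step 3: return to $X$.} For $t_{k-1}\le t\le t_k$ let $e(t)=\phi(\App_t,-B_t)-a_t$. Lemma~\ref{l:exp}, applied to the incomplete step, gives
\[
|e(t)-e_{k-1}|\le\Lambda(n^{-3\lambda}+n^{-1}|e_{k-1}|)\le\Lambda\eps^{5/4}.
\]
Also $KV^{(n)}$ varies by at most $\Lambda n^{\eta-1/2}\le\Lambda\eps^{1/4}$ over one step. Hence $\|e-\eps KV^{(n)}\|_\infty\le\Lambda\eps^{5/4}$. Since $\App_t-X_t=\phi'(a_t,B_t)e(t)+O(\Lambda|e(t)|^2)$, the quantity in the lemma is at most $\Lambda\eps^{1/4}$ on $\mathcal G_n$.

On $\mathcal G_n^c$ it is at most $\Lambda n^2$, because $\|\App\|_\infty\le C(1+n\|B\|_\infty)$. This contribution is negligible in every $L^p$.
\end{proof}

\section{The scheme for $H\le1/6$}\label{s:sub}

In this section $H\le1/6$, $\nu=n^{6H}$ and $s_{ij}=(j-i)/\nu$. Given $R>0$, take a smooth compactly supported function $\chi$ equal to $1$ on $\{|x|\le R\}$. We use the notation of Section~\ref{s:disc} with $D_k=\chi\cdot(T_k-\id)$, and put
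\[
G=\chi f^*,\qquad G_i=G(\cdot,B_{t_i}),\qquad W^{(n)}_{ij}=\nu^{-1/2}\sum_{i<k\le j}Z_k^3,\qquad\Sigma_{ij}=\nu^{-1}\sum_{i<k\le j}Z_k^6.
\]

\begin{lemma}\label{l:rough}
On every deterministic interval of $\{0,\dots,n\}$ of length at most $\nu$, the assumption of Lemma~\ref{l:davie} holds with a random $M$ whose moments are bounded uniformly in $n$ and in the interval. Moreover, for $s_{ij}\le1$,
\begin{gather}
\E\|A_{ij}-G_iW^{(n)}_{ij}\|_\infty\le Cs_{ij}^{1/2+H}+o(1),\label{fr1}\\
\E\big\|\A_{ij}-\tfrac12G_i'G_i\{(W^{(n)}_{ij})^2-\Sigma_{ij}\}\big\|_\infty\le Cs_{ij}^{1+H}+o(1),\label{fr2}
\end{gather}
where $o(1)\to0$ as $n\to\infty$, uniformly in $i,j$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:exp}, $D_k=\hat D_k+R_k$, where, with coefficients evaluated at $(x,\bar B_k)$,
\begin{align}\label{Dk}
\hat D_k=\nu^{-1/2}\{GZ_k^3+n^{-2H}\chi g_5Z_k^5\},\qquad R_k=\chi\Big\{\frac{b^*}n+\frac{(f^*)'f^*}{2\nu}Z_k^6\Big\}+O(n^{-H}\nu^{-1}).
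\end{align}
Here and in the rest of this proof, fields are measured by the $L^p$ norm of their $C^3$ norm. Thus $R_k$ and $R_k'$ are $O(\nu^{-1})$. On functions supported in $\operatorname{supp}\chi$, the $C^3$ norm is equivalent to $|\cdot|_*$. So Proposition~\ref{p:field} gives
\[
\sum_{i<k\le j}\hat D_k=O(s_{ij}^{1/2}),\qquad\sum_{i<k<l\le j}\hat D_l'\hat D_k=O(s_{ij}).
\]
The terms of $A_{ij}$ containing $R$ add up to $O(s_{ij})$. Those of $\A_{ij}$ add up to $O(s_{ij}^{3/2})$, as one sees for the mixed terms by summing first over the index of $\hat D$. Kolmogorov's argument now gives the first assertion.

The terms containing $g_5$ contribute $O(n^{-2H})$. In the remaining terms we freeze the weights at $B_{t_i}$ by the last part of Proposition~\ref{p:field}. Since $t_{ij}\le s_{ij}$ and $\delta_n\to0$, this proves \eqref{fr1} and \eqref{fr2}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:crit}}

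Let $\iota=1$ if $H=1/6$ and $\iota=0$ otherwise, so that $\nu/n\to\iota$ and $\hat B=\iota B$. Put $\bar a_k^\chi=\Phi_{0k}(\xi)$. By Lemmas~\ref{l:davie} and~\ref{l:rough}, $|\bar a^\chi_j-\bar a^\chi_i|\le C_Ms_{ij}^{2/5}$. Hence the linear interpolations of $k/\nu\mapsto\bar a_k^\chi$ are tight.

Fix $m$ and let $k_i=\lfloor\nu i/m\rfloor$. Define
\[
\hat\mu_i=\id+A_{k_ik_{i+1}}+\tfrac12G_{k_i}'G_{k_i}\{(W^{(n)}_{k_ik_{i+1}})^2-\Sigma_{k_ik_{i+1}}\},\qquad y_0=\xi,\quad y_{i+1}=\hat\mu_i(y_i).
\]
A telescoping sum and the Lipschitz bound on $\Phi$ give
\[
\max_{i\le m}|\bar a^\chi_{k_i}-y_i|\le C_M\sum_{i<m}\|\Phi_{k_ik_{i+1}}-\hat\mu_i\|_\infty.
\]
By Lemma~\ref{l:davie} and \eqref{fr2}, the right-hand side tends to zero in probability when $n\to\infty$ and then $m\to\infty$.

Now let $n\to\infty$ with $m$ fixed. We use \eqref{Dk}, Proposition~\ref{p:clt}, and \eqref{lln} with $\E Z_k^6=15$. They show that $(y_i)$ converges in law, jointly with $B_{\cdot\,\nu/n}$, to the solution of
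\begin{align*}
\hat y_{i+1}=\hat y_i&+\kappa\int_{i/m}^{(i+1)/m}G(\hat y_i,\hat B_s)\,dW_s+\int_{i/m}^{(i+1)/m}\big[\chi\{\iota b^*+\tfrac{15}2(f^*)'f^*\}\big](\hat y_i,\hat B_s)\,ds\\
&+\tfrac12[G'G](\hat y_i,\hat B_{i/m})\{\kappa^2(W_{(i+1)/m}-W_{i/m})^2-15/m\}.
\end{align*}
Condition on $\hat B$. Replacing each squared increment of $W$ by $1/m$ removes a martingale of variance $O(1/m)$. What remains is an Euler scheme whose coefficients are bounded, Lipschitz in $x$ and uniformly continuous in time. By the usual Doob--Gronwall estimate, $\max_i|\hat y_i-\hat a^\chi_{i/m}|\to0$ in probability as $m\to\infty$, where $\hat a^\chi_0=\xi$ and
\[
d\hat a^\chi=\kappa G(\hat a^\chi,\hat B)\,dW+\Big[\chi\{\iota b^*+\tfrac{15}2(f^*)'f^*\}+\frac{\kappa^2-15}2G'G\Big](\hat a^\chi,\hat B)\,dt.
\]
Thus the interpolation of $\bar a^\chi$ converges weakly to $\hat a^\chi$, jointly with $B_{\cdot\,\nu/n}$.

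On $\{|x|<R\}$ the diffusion coefficient is $\kappa f^*$ and the drift is $\iota b^*+\frac{\kappa^2}2(f^*)'f^*$. Let $\hat a$ solve the equation with these coefficients on all of $\R^d$. Then
\[
\limsup_{n\to\infty}\Prob(\bar a_k\ne\bar a_k^\chi\text{ for some }k\le\nu)\le\Prob(\|\hat a^\chi\|_\infty\ge R)=\Prob(\|\hat a\|_\infty\ge R),
\]
which tends to zero as $R\to\infty$. Hence the interpolation of $\bar a$ converges to $\hat a$ in the same sense.

Finally, $\App_{t_k}=\phi(\bar a_k,B_{t_k})$ on $\Omega_n$, and the largest oscillation of $\App$ over one step tends to zero. Since $\phi(x,0)=x$ and $f^*(x,0)=f(x)$, both assertions follow.\qed

\subsection{Proof of Theorem~\ref{t:thr}}

Assertion (2) follows from assertion (1), Lemma~\ref{l:supp} and Theorem~\ref{t:error}. To prove (1), suppose that $\App_t\to X_t$ in probability along a subsequence. We show that $f(X_t)=0$ almost surely. The idea is that the last steps before $t$ would otherwise create a fluctuation which the earlier steps cannot anticipate.

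For $0<h<t$ put $j=\lfloor nt\rfloor$, $i=j-\lfloor h\nu\rfloor$ and $\zeta=h^{-1/2}W^{(n)}_{ij}$. Along the subsequence, $\bar a_j\to a_t$ in probability. By stationarity and Proposition~\ref{p:clt}, $\zeta\to N(0,\kappa^2)$ in law. We write $o_P(1)$ for terms that tend to zero in probability when $n\to\infty$ along the subsequence and then $h\to0$.

\emph{Step 1.} We claim that, with $\Gamma=f^*(\bar a_i,B_{t_i})$,
\begin{align}\label{window}
h^{-1/2}(\bar a_j-\bar a_i)=\Gamma\zeta+o_P(1).
\end{align}
Consider the event on which
\[
|\bar a_j|\le R-2,\qquad\max_k\|T_k-\id\|_\infty<1,\qquad\max_{i\le k<j}\|\Phi_{kj}-\id\|_\infty<1.
\]
By Lemmas~\ref{l:exp}, \ref{l:davie} and~\ref{l:rough}, the probability of its complement is at most $\Prob(|a_t|\ge R-2)$ in the double limit. On this event, $|\bar a_k|\le R$ for $i\le k\le j$. Indeed, if $k$ were the last index violating this, then $|\bar a_{k+1}|>R-1$ and $\bar a_j=\Phi_{k+1,j}(\bar a_{k+1})$, which would force $|\bar a_j|>R-2$. Hence $\bar a_j=\Phi_{ij}(\bar a_i)$, and
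\[
|\bar a_j-\bar a_i-\Gamma W^{(n)}_{ij}|\le C_Mh^{4/5}+\|A_{ij}-G_iW^{(n)}_{ij}\|_\infty.
\]
Since $R$ is arbitrary, \eqref{window} follows from \eqref{fr1}.

In particular $\bar a_i=a_t+o_P(1)$, so $\Gamma=f^*(a_t,B_t)+o_P(1)$. As $a$ is Lipschitz, we also have $h^{-1/2}(\bar a_j-a_{t_i})=o_P(1)$. Therefore
\begin{align}\label{pred}
\Gamma\zeta-\Theta=o_P(1),\qquad\text{where }\Theta=h^{-1/2}(a_{t_i}-\bar a_i).
\end{align}
Both $\Gamma$ and $\Theta$ depend only on $B|_{[0,t_i]}$.

\emph{Step 2.} We may assume that $B$ is given by the Mandelbrot--Van Ness formula
\[
B_s=c_H\int_\R\{(s-r)_+^{H-1/2}-(-r)_+^{H-1/2}\}\,d\beta_r,
\]
with a two-sided Brownian motion $\beta$. For $k>i$ write $Z_k=Z_k^-+Z_k^+$, according as $r\le t_i$ or $r>t_i$. Then
\[
\E(Z^-_{i+l})^2=c_H^2\int_0^\infty\{(l+r)^{H-1/2}-(l-1+r)^{H-1/2}\}^2\,dr\le Cl^{2H-2}.
\]
Define $\zeta^+$ like $\zeta$, with $Z_k^+$ in place of $Z_k$. It is independent of $(\Gamma,\Theta)$, and
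\[
\|\zeta-\zeta^+\|_{L^2}\le C(h\nu)^{-1/2}\sum_{l\le h\nu}l^{H-1}\to0\qquad(n\to\infty).
\]
So \eqref{pred} also holds for $\zeta^+$. If $|\Gamma|\ge c>0$, the set $\{z\in\R:|\Gamma z-\Theta|\le\delta\}$ is an interval of length at most $2\delta/c$. By independence and the convergence of $\zeta^+$ to $N(0,\kappa^2)$,
\[
\limsup_{n\to\infty}\Prob(|\Gamma|\ge c,\ |\Gamma\zeta^+-\Theta|\le\delta)\le\frac{\delta}{c\kappa}.
\]
As $\delta>0$ is arbitrary, this and \eqref{pred} give $\Gamma=o_P(1)$. Thus $f^*(a_t,B_t)=0$, that is, $f(X_t)=0$ almost surely.\qed

\appendix

\section{Proofs of the results on variation functionals}\label{s:app}

\subsection{Covariance estimates}

Let $\zeta,\hat\zeta\in\{Z,\tilde Z\}$ and $\omega(k)=n^{-H}(1+|k|)^{2H-1}$. For $1\le k\le n$ and $0\le l\le n$ we have
\begin{align}\label{c}
\sum_{k'=1}^n|\E[\zeta_k\hat\zeta_{k'}]|\le C,\qquad|\E[\zeta_kB_{t_l}]|\le C\{\omega(k)+\omega(k-l)\},\qquad|\E[\zeta_k\bar B_k]|\le C\omega(k).
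\end{align}
To see this, write
\begin{align}\label{Zt}
\tilde Z_k=\frac{n^{2H-1}}2\int_0^1n^H\{B([t_{k-1}+v/n,t_k])-B([t_{k-1},t_{k-1}+v/n])\}\,dv.
\end{align}
Then \eqref{cov} gives the first bound. It also gives $|\E[\tilde Z_kB_s]|\le Cn^{H-1}\le C\omega(k)$ for all $s$, which settles the other two bounds for $\tilde Z$. For $Z$ they follow from
\begin{align*}
\E[Z_kB_{t_l}]&=\tfrac12n^{-H}\{k^{2H}-(k-1)^{2H}+|l-k+1|^{2H}-|l-k|^{2H}\},\\
\E[Z_k\bar B_k]&=\tfrac12n^{-H}\{k^{2H}-(k-1)^{2H}\}.
\end{align*}
The cancellation in the last line is the reason for expanding at $\bar B_k$. Finally, since $4H-2\le4H^2-1$,
\begin{align}\label{l2}
\sum_{|k|\le n}\omega(k)^2\le Cn^{-2H+4H^2}=C\delta_n^2.
\end{align}

\subsection{Moment estimates}

\begin{proof}[Proof of Proposition~\ref{p:mom}]
Each $Q^i_{k_i}$ is a product of an odd number of Gaussian factors, which we attach to the vertex $i\in\{1,\dots,p\}$. Repeated Gaussian integration by parts writes the expectation as a finite sum. In each term, some factors are paired with each other, and every other factor is matched with an argument of $\varphi_{\mathbf k}$. The value of the term is the product of the corresponding covariances and of the expectation of the corresponding derivative of $\varphi_{\mathbf k}$. That expectation is bounded by $C'$, and equals $\E F_{\mathbf k}$ if all factors are paired.

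Fix a term. Join two distinct vertices if a factor of one is paired with a factor of the other. By parity, every isolated vertex $i$ has a factor matched with an argument of $\varphi_{\mathbf k}$. Choose one such factor, bound its covariance by \eqref{c}, and expand the resulting product of sums. We may then assume that $i$ carries either a weight $\omega(k_i-l)$ with a fixed $l\in\{0,l_1,\dots,l_m\}$, or a weight $\omega(k_i-k_j)$ with $j\ne i$. In the second case we say that $i$ points to $j$. The case $j=i$ is excluded by the third bound in \eqref{c}. In each component with at least two vertices we keep the covariances along a spanning tree. All other covariances are bounded by constants.

We first sum over the indices of the isolated vertices. If no remaining isolated vertex points to $i$, we sum over $k_i$ and remove $i$. By the Cauchy--Schwarz inequality and \eqref{l2}, this costs at most $C\delta_nN^{1/2}$. When no further removal is possible, the pointers form a permutation without fixed points of the remaining isolated vertices. Let $\mathsf M=(\omega(k-l))_{k,l\in I}$. A cycle of length $c\ge2$ contributes
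\[
\operatorname{tr}\mathsf M^c\le\|\mathsf M\|_{\rm HS}^c\le(C\delta_nN^{1/2})^c.
\]
Thus every isolated vertex contributes at most $C\delta_nN^{1/2}$.

A component with $c\ge2$ vertices contributes at most $CN\le CN^{c/2}$, by the first bound in \eqref{c}. So the product of covariances has sum at most $CN^{p/2}$. The terms in which all factors are paired therefore give $CN^{p/2}\max\E|F_{\mathbf k}|$. Every other term gains a factor $\delta_n$, either from an isolated vertex or from a discarded covariance bounded by $C\max\omega\le C\delta_n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:field}]
Sobolev's inequality gives
\[
|h|_*^p\le C\sum_{|\gamma|\le4}\int_{\R^d}|\partial^\gamma h(x)|^p(1+|x|)^{-p}\,dx.
\]
So it suffices to bound the $p$-th moment of each component of each derivative, uniformly in $x$. Expand the $p$-th power and apply Proposition~\ref{p:mom}, with $p$ vertices for the single sum and $2p$ vertices for the double sum. When the frozen weights are subtracted, $F_{\mathbf k}$ is a product of $p$ differences, each with $L^p$ norm at most $Ct_{ij}^H$. Hence $\E|F_{\mathbf k}|\le Ct_{ij}^{pH}$, which gives the last assertion.
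\end{proof}

\subsection{Convergence in law}

\begin{proof}[Proof of Proposition~\ref{p:clt}]
The fields are tight by Proposition~\ref{p:field}, so it suffices to consider finitely many points $x$.

Let $H<1/2$. We use the known unweighted result \cite{NO}: the pair $(B,n^{-1/2}\sum_{k\le n\cdot}Z_k^3)$ converges in law to $(B,\kappa W)$ in the Skorokhod topology. The law of $(Z_k)$ does not depend on $n$, so on both time scales
\[
\Big(B_{\cdot\,\nu/n},\ \nu^{-1/2}\sum_{k\le\nu\cdot}Z_k^3\Big)\to(\hat B,\kappa W).
\]
By \eqref{Zt} and \eqref{cov}, the variance of $\nu^{-1/2}\sum_{k\le\nu t}\tilde Z_k$ is $O(n^{4H-2})$, which tends to zero.

Put $k_i=\lfloor\nu i/m\rfloor$, and replace $\bar B_k$ by $B_{t_{k_i}}$ for $k_i<k\le k_{i+1}$. By Proposition~\ref{p:mom} with $p=2$, the resulting error in $U_t^{(n)}(g,Q)(x)$ has second moment at most $Cm^{-2H}+C'\delta_n$, with $C$ independent of $m$. The modified sums converge jointly in law to Riemann sums of the stated limits. Letting $n\to\infty$ and then $m\to\infty$ proves the assertion.

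Let $H=1/2$. Taylor's formula gives, in $L^1$,
\[
U_t^{(n)}(g,Q)(x)=n^{-1/2}\sum_{k\le nt}g(x,B_{t_{k-1}})Q_k+\frac1{2n}\sum_{k\le nt}\partial_yg(x,B_{t_{k-1}})Z_kQ_k+O(n^{-1/2}).
\]
By \eqref{lln}, the second term tends to $\frac32\int_0^t\partial_yg(x,B_s)\,ds$ for $Q=Z^3$, which is the Stratonovich correction. It tends to $0$ for $Q=\tilde Z$. The first term is a martingale, so freezing its weights as above produces an error of variance $O(1/m)$. The vectors $(Z_k,Z_k^3-3Z_k,\tilde Z_k)$ are i.i.d.\ and centered, with covariance matrix $\operatorname{diag}(1,6,1/12)$. Donsker's theorem completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AN} S. Aida and N. Naganuma, Error analysis for approximations to one-dimensional SDEs via the perturbation method, Osaka J. Math. 57 (2020), 381--424.
\bibitem{AN2} S. Aida and N. Naganuma, An interpolation of discrete rough differential equations and its applications to analysis of error distributions, arXiv:2302.03912.
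\bibitem{Bail} I. Bailleul, Flows driven by rough paths, Rev. Mat. Iberoam. 31 (2015).
\bibitem{CLL} T. Cass, C. Litterer and T. Lyons, Integrability and tail estimates for Gaussian rough differential equations, Ann. Probab. 41 (2013), 3026--3050.
\bibitem{CG} R. Catellier and M. Gubinelli, Averaging along irregular curves and regularisation of ODEs, Stochastic Process. Appl. 126 (2016).
\bibitem{Davie} A. M. Davie, Differential equations driven by rough paths: an approach via discrete approximation, Appl. Math. Res. Express (2008).
\bibitem{Doss} H. Doss, Liens entre \'equations diff\'erentielles stochastiques et ordinaires, Ann. Inst. H. Poincar\'e Sect. B 13 (1977).
\bibitem{HLN} Y. Hu, Y. Liu and D. Nualart, Crank--Nicolson scheme for stochastic differential equations driven by fractional Brownian motions, Ann. Appl. Probab. 31 (2021), 39--83.
\bibitem{LT} Y. Liu and S. Tindel, Discrete rough paths and limit theorems, Ann. Inst. Henri Poincar\'e Probab. Stat. 56 (2020).
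\bibitem{Nag} N. Naganuma, Asymptotic error distributions of the Crank--Nicholson scheme for SDEs driven by fractional Brownian motion, J. Theoret. Probab. 28 (2015).
\bibitem{NN} A. Neuenkirch and I. Nourdin, Exact rate of convergence of some approximation schemes associated to SDEs driven by a fractional Brownian motion, J. Theoret. Probab. 20 (2007).
\bibitem{Nou} I. Nourdin, A simple theory for the study of SDEs driven by a fractional Brownian motion, in dimension one, S\'eminaire de Probabilit\'es XLI, Springer, 2008; arXiv:math/0511027.
\bibitem{NNT} I. Nourdin, D. Nualart and C. A. Tudor, Central and non-central limit theorems for weighted power variations of fractional Brownian motion, Ann. Inst. Henri Poincar\'e Probab. Stat. 46 (2010).
\bibitem{NRS} I. Nourdin, A. R\'eveillac and J. Swanson, The weak Stratonovich integral with respect to fractional Brownian motion with Hurst parameter $1/6$, Electron. J. Probab. 15 (2010).
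\bibitem{NO} D. Nualart and S. Ortiz-Latorre, Central limit theorems for multiple stochastic integrals and Malliavin calculus, Stochastic Process. Appl. 118 (2008).
\bibitem{NZ} D. Nualart and R. Zeineddine, Symmetric weighted odd-power variations of fractional Brownian motion and applications, arXiv:1711.04085.
\bibitem{Suss} H. J. Sussmann, On the gap between deterministic and stochastic ordinary differential equations, Ann. Probab. 6 (1978).
\bibitem{Ueda} K. Ueda, Error distribution for one-dimensional stochastic differential equation driven by fractional Brownian motion, arXiv:2309.13897.
\end{thebibliography}

\end{document}
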